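# A short proof of global existence for two-dimensional Chaplygin gases with short pulse data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Xin and Yin proved that the 2D irrotational Chaplygin gas has a global smooth solution for outgoing short pulse data. We give a short proof of their theorem at full strength. A rescaling and a classical change of the time coordinate turn the problem into a small data problem for the relativistic membrane, posed at a late initial time. We solve that problem, uniformly in the initial time, by standard energy estimates and interpolation.

## 1. Introduction

The velocity potential of a 2D isentropic irrotational Chaplygin gas satisfies

$$
\phi_{tt}+2\nabla\phi\cdot\nabla\phi_t+\sum_{i,j=1}^2\partial_i\phi\,\partial_j\phi\,\partial_i\partial_j\phi=(1+2\phi_t+|\nabla\phi|^2)\Delta\phi. \tag{C}
$$

Write $x=r\omega$ with $\omega\in\mathbb S^1$. Short pulse data have the form

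$$
\phi(1,x)=\delta^{2-\varepsilon_0}\phi_0\Big(\frac{r-1}{\delta},\omega\Big),\qquad
\phi_t(1,x)=\delta^{1-\varepsilon_0}\phi_1\Big(\frac{r-1}{\delta},\omega\Big), \tag{1}
$$

where the profiles $\phi_0(s,\omega)$ and $\phi_1(s,\omega)$ belong to $C_c^\infty((-1,0)\times\mathbb S^1)$.

**Theorem 1.** *There are absolute constants $\sigma_0,C>0$ with the following property. Let $0<\delta\le\frac14$ and $0<\varepsilon_0\le\frac12$, and put*

$$
K=\|\phi_0\|_{C^{19}}+\|\phi_1\|_{C^{18}}+\delta^{-1}\|\phi_1+\partial_s\phi_0\|_{C^3}.
$$

*If $K\delta^{1/2-\varepsilon_0}\le\sigma_0$, then (C), (1) has a solution $\phi\in C^\infty([1,\infty)\times\mathbb R^2)$, and*

$$
|\partial\phi|\le CK\delta^{1-\varepsilon_0}t^{-1/2},\qquad |\phi|\le CK\delta^{3/2-\varepsilon_0}t^{1/40}.
$$

### Previous results

The main theorem of Ding, Xin and Yin [5] gives global existence for $0<\varepsilon_0<\frac12$ and small $\delta$, with

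$$
|\partial\phi|\lesssim\delta^{1-\varepsilon_0}t^{-1/2},\qquad |\phi|\lesssim\delta^{3/2-\varepsilon_0}t^{1/2}.
$$

It assumes the outgoing condition $(\partial_t+\partial_r)\phi|_{t=1}=O(\delta^{2-\varepsilon_0})$, that is, $\phi_1+\partial_s\phi_0=O(\delta)$. For fixed profiles this means $\phi_1=-\partial_s\phi_0$. The profiles $\phi_1=-\partial_s\phi_0+\delta\psi$, with $\psi$ smooth and fixed, are also admitted in [5]. In both cases $K$ stays bounded as $\delta\to0$. **Theorem 1 therefore contains the theorem of [5].**

The proof in [5] is the only previous one we know. Near the light cone it uses Christodoulou's geometric framework [4], including an optical function, the inverse foliation density, and top-order estimates for the geometry of the characteristic surfaces. Inside the cone it solves a separate Goursat problem with Alinhac's ghost weight [1].

For the membrane equation, short pulse solutions were constructed by Wang and Wei [13] under higher-order outgoing conditions. Ding, Xin and Yin [6] constructed them for $\varepsilon_0<\frac23$ under the first-order condition, again by the geometric method. Neither paper allows the quadratic terms of (C). In three dimensions, Zhang and Zhou [14] observed that an almost scale-invariant small data theorem covers certain short pulses.

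### What is new

The main contribution is the proof. It uses no characteristic geometry, Goursat problem, ghost weight or other weighted multiplier. It has three parts.

1. Rescaling by $T=1/\delta$ produces a pulse of unit width at radius $T$ and time $T$. Its energy norm is $O(K\delta^{1/2-\varepsilon_0})$, which is small.
2. Replacing $t$ by $t+\phi$ turns (C) into the membrane equation, whose nonlinearity is cubic. The equivalence of the two equations is due to Bordemann and Hoppe [2, 3]; we verify it in Section 4.
3. The small data theorems [1, 10] do not give the required uniformity in $T$, because each scaling or boost field after the first can cost a factor $T$. We prove a small data theorem that is uniform in $T$ (Proposition 3). It applies these fields only once, and uses the null structure only in the undifferentiated equation.

The proof also improves the factor $t^{1/2}$ to $t^{1/40}$, and covers $\varepsilon_0=\frac12$ when $K$ is small.

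The vector fields and the null form identity go back to Klainerman [9]. Slowly growing top-order energies for the membrane appear in Lindblad [10]. Limiting the number of scaling fields is a device from [8], and is also used for the local-in-time estimates of [5]. We quote only textbook Sobolev inequalities and local existence theory.

## 2. Notation and standard tools

From now on, all implicit constants are absolute. Repeated indices are summed, and Greek indices are raised with $\operatorname{diag}(-1,1,1)$. Set

$$
\partial=(\partial_t,\nabla),\qquad \Box=-\partial_t^2+\Delta,\qquad Q(f,h)=-f_th_t+\nabla f\cdot\nabla h,
$$

$$
\Omega=x_1\partial_2-x_2\partial_1,\qquad S=t\partial_t+x\cdot\nabla,\qquad H_i=t\partial_i+x_i\partial_t.
$$

The membrane equation is $\partial_\alpha\big(\partial^\alpha u/\sqrt{1+Q(u,u)}\,\big)=0$, or equivalently

$$
(1+Q(u,u))\,\Box u=\partial^\beta u\;Q(u,\partial_\beta u). \tag{M}
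$$

Let $\Gamma=(S,H_1,H_2)$ and $D=(\partial_1,\partial_2,\Omega)$, and define

$$
\|f\|_N=\sum_{|I|\le N}\|D^If\|_{L^2(\mathbb R^2)},\qquad
\lambda_v(t)=\|\partial v(t)\|_{L^\infty}+\|D\partial v(t)\|_{L^\infty}.
$$

### Sobolev inequalities

Let $R_\theta$ be rotation by $\theta$, and put $\tilde f(x,\theta)=f(R_\theta x)$. Since $\partial_\theta\tilde f=\widetilde{\Omega f}$, we have

$$
\|f\|_N\approx\|\tilde f\|_{H^N(\mathbb R^2\times\mathbb S^1)}.
$$

Thus $\|\cdot\|_N$ is an ordinary Sobolev norm on a three-dimensional manifold. On $\mathbb R^2\times\mathbb S^1$, and on $\mathbb D\times\mathbb S^1$ for any unit disc $\mathbb D$,

$$
\|f\|_{W^{1,\infty}}\lesssim\|f\|_{H^3}\lesssim\|f\|_{L^2}^{4/5}\|f\|_{H^{15}}^{1/5}. \tag{2}
$$

We also use Moser's inequalities on $\mathbb R^2\times\mathbb S^1$ (see [12, Ch. 13]). If $|\alpha|\le N$, $U$ is small in $L^\infty$, and $F$ is smooth and vanishes to order $k\ge1$ at $0$, then

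$$
\begin{aligned}
\|fh\|_{H^N}&\lesssim\|f\|_{L^\infty}\|h\|_{H^N}+\|f\|_{H^N}\|h\|_{L^\infty},\\
\|[\partial_{x,\theta}^\alpha,f]h\|_{L^2}&\lesssim\|f\|_{W^{1,\infty}}\|h\|_{H^{N-1}}+\|f\|_{H^N}\|h\|_{L^\infty},\\
\|F(U)\|_{H^N}&\lesssim\|U\|_{L^\infty}^{k-1}\|U\|_{H^N}.
\end{aligned} \tag{3}
$$

Finally, for $f\in C_c^\infty(\mathbb R^2)$,

$$
r^{1/2}|f(x)|\lesssim\|f\|_2. \tag{4}
$$

Indeed, radial integration gives $r\int_{\mathbb S^1}|h(r\omega)|^2d\omega\le2\|h\|_{L^2}\|\nabla h\|_{L^2}$. Apply this to $h=f$ and $h=\Omega f$, and use $H^1(\mathbb S^1)\subset L^\infty(\mathbb S^1)$.

### Local theory and energy estimates

When solved for the second time derivative, both equations take the form

$$
v_{tt}=2b^i(\partial v)\,\partial_iv_t+g^{ij}(\partial v)\,\partial_i\partial_jv, \tag{5}
$$

with $g$ symmetric. The functions $b^i$ and $g^{ij}-\delta^{ij}$ vanish at $0$ to order $k$, where **$k=1$ for (C) and $k=2$ for (M)**.

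The classical local theory ([7, Ch. 6], [11, Ch. 2]) provides a small constant $c_0\in(0,1)$ with the following properties. Smooth compactly supported data with $\lambda_v\le c_0$ have a unique smooth local solution, forward and backward in time. It can be continued as long as $\lambda_v\le c_0$. Its support spreads with speed at most $1$, the sound speed of the zero state.

Both equations are invariant under rotations and under $v\mapsto e^{-s}v(e^st,e^sx)$. Equation (M) is also Lorentz invariant. Differentiating these symmetries shows that $Sv-v$ solves the linearization of (5) at a solution $v$. For (M), so does $H_iv$.

**Lemma 2.** *Let $v$ solve (C) or (M) on a time interval containing $T$, with $\lambda_v\le c_0$. Let $w$ solve the linearized equation at $v$. Assume that both are smooth and compactly supported in $x$. For a suitable absolute constant $C_0$, put $G(t)=\exp\big(C_0\big|\int_T^t\lambda_v^k\,ds\big|\big)$. Then:*

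*(a) $\|\partial v(t)\|_N\lesssim G(t)\|\partial v(T)\|_N$ for $N\le18$.*

*(b) $\|\partial w(t)\|_0\lesssim G(t)\|\partial w(T)\|_0$.*

*(c) If also $|D^I\partial v|\le1$ for $|I|\le3$, then $\|\partial w(t)\|_2\lesssim\|\partial w(T)\|_2$ for $|t-T|\le1$.*

*Proof.* By rotation invariance, $\tilde v$ solves (5) with $\theta$ as a parameter. So $U=\partial\tilde v=(U_0,U_1,U_2)$ solves

$$
\partial_tU_0=2b^i(U)\partial_iU_0+g^{ij}(U)\partial_iU_j,\qquad \partial_tU_j=\partial_jU_0.
$$

Write this system as $U_t=B^i(U)\partial_iU$. The matrix $A=\operatorname{diag}(1,g(U))$ is close to the identity, each $AB^i$ is symmetric, and $|A_t|+|\partial_i(AB^i)|\lesssim\lambda_v^k$. If $V_t=B^i(U)\partial_iV+F$, integration by parts on $\mathbb R^2\times\mathbb S^1$ therefore gives

$$
\Big|\frac d{dt}\int V\cdot AV\Big|\lesssim\lambda_v^k\|V\|_{L^2}^2+\|V\|_{L^2}\|F\|_{L^2}.
$$

For (a), take $V=\partial_{x,\theta}^\alpha U$ with $|\alpha|\le N$. Then $F=[\partial_{x,\theta}^\alpha,B^i(U)-B^i(0)]\partial_iU$, and (3) gives $\|F\|_{L^2}\lesssim\lambda_v^k\|U\|_{H^N}$.

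For (b), take $V=\partial\tilde w$. Then $F=(dB^i(U)V)\partial_iU$, so $|F|\lesssim\lambda_v^k|V|$.

For (c), differentiate the linear system in (b) up to twice in $(x,\theta)$. Its coefficients are bounded in $C^2$, so $\|F\|_{L^2}\lesssim\|\partial\tilde w\|_{H^2}$.

Gronwall's inequality finishes each case. ∎

## 3. Small membranes at an arbitrary initial time

For a solution $u$ of (M), put

$$
E(t)=\|\partial u(t)\|_{16}+\|\partial\Gamma u(t)\|_0,\qquad \eta=\tfrac1{40}.
$$

At the initial time, $u_{tt}$ is computed from the equation.

**Proposition 3.** *There is an absolute constant $\sigma_1\in(0,1)$ such that the following holds for every $T\ge4$. Suppose that smooth data for (M) at $t=T$ are supported in $\{r\le T\}$ and satisfy $E(T)\le\sigma\le\sigma_1$. Then the solution is smooth for all $t\ge T$, and*

$$
|\partial u|\lesssim\sigma t^{-1/2},\qquad |u|\lesssim\sigma(t/T)^\eta. \tag{6}
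$$

*Proof.* Write $\lambda=\lambda_u$. While it exists, $u$ is supported in $\{r\le t\}$.

**Step 1: pointwise bounds in terms of energies.** The Sobolev–Poincaré inequality in the disc of radius $t$ gives

$$
\|\Gamma u\|_{L^6}\lesssim t^{1/3}\|\nabla\Gamma u\|_{L^2}\lesssim t^{1/3}E. \tag{7}
$$

The identities $(t^2-r^2)\partial_t=tS-x_iH_i$ and $t\partial_i=H_i-x_i\partial_t$ show that $t|\partial u|\lesssim|\Gamma u|$ for $r\le3t/4$. Hence

$$
\|\partial u\|_{L^6(r\le3t/4)}\lesssim t^{-2/3}E. \tag{8}
$$

Let $|x|\le t/2$, and let $\mathbb D$ be the unit disc centred at $x$. Since $t\ge4$, every rotation of $\mathbb D$ about the origin lies in $\{r\le3t/4\}$. By (8) and Hölder's inequality,

$$
\|\widetilde{\partial u}\|_{L^2(\mathbb D\times\mathbb S^1)}\lesssim t^{-2/3}E.
$$

So (2) gives $|\partial u|+|D\partial u|\lesssim t^{-8/15}E$ at $x$. For $|x|\ge t/2$, apply (4) instead. Together these estimates give

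$$
\lambda(t)\lesssim t^{-1/2}\|\partial u(t)\|_3+t^{-8/15}E(t). \tag{9}
$$

We also have

$$
\|u(t)\|_{L^\infty}\lesssim E(t). \tag{10}
$$

Indeed, for $r\ge t/2$, the Sobolev inequality on $\mathbb S^1$ and Cauchy–Schwarz give

$$
|u|\le\int_{t/2}^t\sup_\omega|\partial_ru(t,r'\omega)|\,dr'
\lesssim\Big(\int_{t/2}^t\frac{dr'}{r'}\Big)^{1/2}\|\partial u\|_1\lesssim E.
$$

By Morrey's inequality and (8), the oscillation of $u$ on $\{r\le3t/4\}$ is at most $Ct^{2/3}\|\nabla u\|_{L^6(r\le3t/4)}\lesssim E$. This proves (10).

**Step 2: slow growth of $E$.** Fix $\kappa\in(0,c_0]$ with $C_0\kappa^2\le\eta$. Suppose that on an interval $[T,T']$,

$$
\lambda(t)\le\kappa t^{-1/2}. \tag{11}
$$

Since $k=2$, we have $G(t)\le(t/T)^\eta$ there. Apply Lemma 2(a) to $u$, and Lemma 2(b) to $Su-u$ and $H_iu$. This gives

$$
E(t)\lesssim\sigma(t/T)^\eta\le\sigma t^\eta. \tag{12}
$$

**Step 3: boundedness of $\|\partial u\|_3$.** Expanding the vector fields verifies the identity

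$$
t\,Q(f,h)=H_if\,\partial_ih-f_t\,Sh.
$$

Insert it in (M), and note that $S\partial_\beta u=\partial_\beta(Su-u)$. We obtain

$$
t\|\Box u\|_0\lesssim\lambda\,\|\Gamma u\|_{L^6}\|\nabla\partial u\|_{L^3}+\lambda^2E
\lesssim t^{1/3}\lambda^{4/3}E^{5/3}+\lambda^2E.
$$

Here we used (7) and $\|\nabla\partial u\|_{L^3}\lesssim\lambda^{1/3}E^{2/3}$. By (11) and (12),

$$
\|\Box u\|_0\lesssim\sigma t^{-4/3+2\eta}.
$$

On the other hand, (5) and (3) give the crude bound

$$
\|\Box u\|_{15}\lesssim\|\partial u\|_{16}\lesssim\sigma t^{2\eta}.
$$

Interpolating between these two bounds by (2), we find

$$
\|\Box u\|_3\lesssim\sigma t^{-16/15+2\eta}=\sigma t^{-61/60}.
$$

The right side is integrable in time. The fields $D$ commute with $\Box$, so the energy inequality for $\Box$ gives

$$
\|\partial u(t)\|_3\lesssim\|\partial u(T)\|_3+\int_T^t\|\Box u(s)\|_3\,ds\lesssim\sigma. \tag{13}
$$

**Step 4: closing the argument.** Since $\frac8{15}-\eta>\frac12$, estimates (9), (12) and (13) give

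$$
\lambda(t)\le C_1\sigma t^{-1/2}\quad\text{on }[T,T'],
$$

with $C_1$ absolute. At $t=T$ this bound follows from (9) alone. Choose $\sigma_1$ so that $C_1\sigma_1\le\kappa/2$. Then (11) holds initially, and improves by a factor $2$ on every interval $[T,T']$ where it holds. By continuity and the local theory, $u$ is global and (11) holds for all $t\ge T$. The second bound in (6) follows from (10) and (12). ∎

## 4. From the gas to the membrane

**Lemma 4** (cf. [3]). *Let $\Phi$ be smooth with $|\partial\Phi|\le\frac14$, and suppose that*

$$
\Psi(t,x)=(t+\Phi(t,x),x)
$$

*is a diffeomorphism onto its image. Define $u$ by $u\circ\Psi=\Phi$, and put $J=1+\Phi_t$. Then*

$$
(\partial u)\circ\Psi=J^{-1}\partial\Phi,\qquad (Su-u)\circ\Psi=J^{-1}(S\Phi-\Phi). \tag{14}
$$

*Moreover, $u$ solves (M) if and only if $\Phi$ solves (C).*

*Proof.* For $X\in\{\partial_t,\partial_1,\partial_2,\Omega\}$, the chain rule gives

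$$
(Xf)\circ\Psi=\big(X-J^{-1}(X\Phi)\partial_t\big)(f\circ\Psi). \tag{15}
$$

Taking $f=u$ proves the first identity in (14). The second follows from

$$
(Su)\circ\Psi=J^{-1}\big((t+\Phi)\Phi_t+x\cdot\nabla\Phi\big).
$$

Put $c=1+2\Phi_t+|\nabla\Phi|^2$ and $\rho=c^{-1/2}$. Equation (C) is the continuity equation $\rho_t+\operatorname{div}(\rho\nabla\Phi)=0$. By (14), $(1+Q(u,u))\circ\Psi=c/J^2$. Thus $\partial u/\sqrt{1+Q(u,u)}$, composed with $\Psi$, equals $\rho\,\partial\Phi$. By (15),

$$
\Big(\partial_\alpha\frac{\partial^\alpha u}{\sqrt{1+Q(u,u)}}\Big)\circ\Psi
=\operatorname{div}(\rho\nabla\Phi)-J^{-1}\big[(\rho\Phi_t)_t+\nabla\Phi\cdot(\rho\nabla\Phi)_t\big].
$$

Since $\frac12\rho c_t=-c\rho_t$, the bracket equals

$$
\rho_t(\Phi_t+|\nabla\Phi|^2)+\tfrac12\rho c_t=-J\rho_t.
$$

The right side is therefore $\rho_t+\operatorname{div}(\rho\nabla\Phi)$. ∎

## 5. Proof of Theorem 1

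Put

$$
T=\delta^{-1}\ge4,\qquad \sigma=K\delta^{1/2-\varepsilon_0}\le\sigma_0,\qquad a=K\delta^{1-\varepsilon_0}=\sigma T^{-1/2}.
$$

We construct $\Phi(t,x)=\delta^{-1}\phi(\delta t,\delta x)$. It must solve (C) with

$$
(\Phi,\Phi_t)(T,x)=\delta^{1-\varepsilon_0}(\phi_0,\phi_1)(r-T,\omega).
$$

The map $\Psi$ bends the initial slice slightly, so we first solve on the slab $|t-T|\le1$.

**Step 1: the local solution.** The annulus $\mathcal A=\{T-2\le r\le T+1\}$ has area $O(T)$, and $r\ge T/2$ on it. In particular, a function bounded by $a$ and supported in $\mathcal A$ has $L^2$ norm $O(\sigma)$. Using

$$
\partial_i=\omega_i\partial_r+r^{-1}\omega_i^\perp\Omega,\qquad \omega^\perp=(-\omega_2,\omega_1), \tag{16}
$$

we obtain $\|\partial\Phi(T)\|_{18}\lesssim\sigma$.

By (2), $\lambda_\Phi\lesssim\|\partial\Phi\|_3$. For small $\sigma_0$, Lemma 2(a) and a continuity argument therefore give a smooth solution on the slab. It is supported in $\mathcal A$ and satisfies $\|\partial\Phi(t)\|_{18}\lesssim\sigma$.

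By (4), $|D^I\partial\Phi|\lesssim a$ for $|I|\le16$. The equation converts further time derivatives into space derivatives. Radial integration across $\mathcal A$, which has width $3$, bounds a function by its gradient. Writing $X=(\partial_t,\partial_1,\partial_2,\Omega)$, we conclude that on the slab

$$
|X^I\Phi|+|X^I\partial\Phi|\lesssim a,\qquad |I|\le16. \tag{17}
$$

**Step 2: the outgoing condition.** We claim that $W=S\Phi-\Phi$ satisfies

$$
|W|+|\partial W|\lesssim a\quad\text{on the slab}. \tag{18}
$$

Let $\ell=\Phi_t+\Phi_r$. By the definition of $K$,

$$
|D^I\ell(T)|\lesssim a/T,\qquad |I|\le3.
$$

Substituting (16) into (C) gives

$$
\Phi_{tt}=(1+2\Phi_t)\Phi_{rr}-2\Phi_r\Phi_{tr}+\mathcal R,
$$

where each term of $\mathcal R$ contains a factor $r^{-1}$. By (17), $|D^I\mathcal R|\lesssim a/T$ for $|I|\le2$. Adding $\Phi_{tr}$ to both sides gives

$$
\ell_t=(1-2\Phi_r)\ell_r+2\Phi_{rr}\ell+\mathcal R.
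$$

Hence $|D^I\ell_t(T)|\lesssim a/T$ for $|I|\le2$. Since

$$
W=t\ell+(r-t)\Phi_r-\Phi,
$$

it follows that $|D^I\partial W(T)|\lesssim a$ for $|I|\le2$, and so $\|\partial W(T)\|_2\lesssim\sigma$.

The function $W$ solves the linearized equation. By Lemma 2(c), $\|\partial W(t)\|_2\lesssim\sigma$ throughout the slab. Now (4) and radial integration prove (18).

**Step 3: the membrane data are small.** Take $\sigma_0$ so small that $|\Phi|,|\partial\Phi|\le\frac14$. Then $\Psi$ is a diffeomorphism from the slab onto a set containing $\{|t-T|\le\frac12\}$. Lemma 4 gives a solution $u$ of (M) on this set, supported in $\mathcal A$. By (14), (15), (17) and (18),

$$
|X^Iu|+|X^I\partial u|\lesssim a\quad(|I|\le16),\qquad |Su|+|\partial Su|\lesssim a.
$$

The boosts can be written as

$$
H_i=\omega_i\big(S+(r-t)(\partial_t-\partial_r)\big)+\frac tr\,\omega_i^\perp\Omega.
$$

The coefficients of $S,\partial_t,\partial_r,\Omega$ in this formula are bounded in $C^1$ on the support of $u$. So $|\partial H_iu|\lesssim a$ as well, and $E(T)\lesssim\sigma$.

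For $r\ge T$, both $\Phi(T,x)$ and $\partial\Phi(T,x)$ vanish, so $\Psi(T,x)=(T,x)$. Hence the data of $u$ at time $T$ are supported in $\{r\le T\}$.

For small $\sigma_0$, Proposition 3 and uniqueness now extend $u$ from $\{|t-T|\le\frac12\}$ to a smooth solution on $\{t\ge T-\frac12\}$ satisfying (6).

**Step 4: return to the gas.** By (6), after decreasing $\sigma_0$, the map

$$
\Theta(\tau,x)=(\tau-u(\tau,x),x)
$$

is a diffeomorphism from $\{\tau\ge T-\frac12\}$ onto a set containing $\{t\ge T-\frac14\}$. Indeed, its time component $t=\tau-u$ has $\tau$-derivative at least $\frac12$, and $|u|\le\frac14$ at $\tau=T-\frac12$. Estimate (6) also gives $t\approx\tau$.

The function $u\circ\Theta^{-1}$ agrees with $\Phi$ for $|t-T|\le\frac14$, because $\Theta\circ\Psi$ is the identity there. We use it to define $\Phi$ for all $t\ge T$. Then

$$
\Theta^{-1}(t,x)=(t+\Phi(t,x),x),\qquad (\partial\Phi)\circ\Theta=\frac{\partial u}{1-u_\tau}.
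$$

By (6),

$$
|\partial\Phi|\lesssim\sigma t^{-1/2},\qquad |\Phi|\lesssim\sigma(t/T)^\eta,
$$

and by Lemma 4, $\Phi$ solves (C).

Finally, $\phi(t,x)=\delta\,\Phi(t/\delta,x/\delta)$ is a smooth solution of (C), (1) on $[1,\infty)\times\mathbb R^2$. It satisfies

$$
|\partial\phi|\lesssim\sigma\delta^{1/2}t^{-1/2}=K\delta^{1-\varepsilon_0}t^{-1/2},\qquad
|\phi|\lesssim\sigma\delta\,t^\eta=K\delta^{3/2-\varepsilon_0}t^{1/40}.
$$

This proves Theorem 1. ∎
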